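\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cHZ}{c_{\mathrm{HZ}}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title[The Hofer--Zehnder capacity of a complete intersection]{The Hofer--Zehnder capacity of a complete intersection in a Grassmannian}
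\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hofer--Zehnder capacity of smooth complete intersections of low degree in ordinary, Lagrangian and spinor Grassmannians. The answer is a sum over Kostant's cascade of roots, and it is obtained throughout the range of degrees in which two general points are still joined by a rational curve of the least degree that the ambient space allows. The same sum is shown to be a lower bound for every smooth subvariety of a flag variety that contains two points in general position. We also prove that a nonlinear projective manifold whose second cohomology is generated by the hyperplane class has capacity $2$ if and only if it is conic connected. These results rest on a construction of Hamiltonians without fast periodic orbits that needs no symmetry of the manifold. Its input is a filtration of a linear system whose base ideals are compatible with differentiation.
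\end{abstract}
\maketitle

\section{Introduction}
\subsection{The Hofer--Zehnder capacity of closed symplectic manifolds}
Let $(Y,\omega)$ be a closed connected symplectic manifold. A smooth function on $Y$ is \emph{admissible} if it takes each of its two extreme values on a nonempty open set and its Hamiltonian flow has no nonconstant periodic orbit of period less than $1$. The \emph{Hofer--Zehnder capacity} \cite{HZ} is
\[
\cHZ(Y,\omega):=\sup\{\max H-\min H \mid H \text{ admissible}\}.
\]
For an ample line bundle $L$ on a projective manifold $Y$ we write $\cHZ(Y,L)$ for the capacity of a K\"ahler form in $c_1(L)$. By Moser's theorem it does not depend on the form, and $\cHZ(Y,L^d)=d\,\cHZ(Y,L)$.

Exact values are scarce. Hofer and Viterbo \cite{HV} proved that $\cHZ(\PP^n,\OO(1))=1$. Lu \cite{Lu} treated products of projective spaces, and Loi, Mossa and Zuddas \cite{LMZ} treated Hermitian symmetric spaces. Hwang and Suh \cite{HS} studied Fano manifolds with semifree circle actions, and Caviedes Castro \cite{CC} found bounds for coadjoint orbits that are sharp for unitary groups.

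\subsection{Rational curves, circle actions and orthogonal roots}
Upper bounds for $\cHZ$ come from Gromov--Witten invariants with two point constraints \cite{HV,Lu,Us}, and are available for many Fano manifolds. For instance, Lu \cite[Example 1.20]{Lu} showed in this way that two series of complete intersections in projective space have finite capacity.

Lower bounds are harder, since one has to control all periodic orbits of some function. The exact values quoted above use Hamiltonian circle actions for this purpose, and so does the toric estimate of \cite{Liu}. In the absence of a circle action one can use two disjoint symplectic balls. But in a manifold covered by lines Gromov's argument limits each ball to capacity $1$, so this method stops at $2$. The problem that we address is to compute capacities beyond that value for manifolds with no symmetry.

Our starting point is the work of Casbi, Masoomi and Yakimov \cite{CMY}. They showed that the zero locus of the standard Poisson structure on a flag variety consists of products of projective lines attached to pairwise orthogonal roots. They found the largest one by means of Kostant's cascade $\BB$ and its Heisenberg pairs. We apply the same two devices to a different extremal question. The product of lines attached to $\BB$ detects how singular a hyperplane section of a flag variety can be, and the Heisenberg pairs show that it detects this exactly. We then turn the singular section into a Hamiltonian. The cascade was used for upper bounds on $\cHZ$ in \cite{CC} and for minimal degrees of curves in \cite{Ba}.

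\subsection{Results}
Consider the following flag varieties $X$, each with the ample generator $L$ of its Picard group, an integer $m\geq 2$ and a space of matrices $M$:
\begin{equation}\label{table}
\begin{array}{l|c|l|c}
X & m & M & \dim M\\ \hline
\mathrm{Gr}(k,n),\ 2\leq k\leq n/2 & k & \text{all } m\times m & m^2\\
\mathrm{LG}(k,2k),\ k\geq 2 & k & \text{symmetric } m\times m & m(m+1)/2\\
\mathrm{OG}(k,2k),\ k\geq 4 & \lfloor k/2\rfloor & \text{skew } 2m\times 2m & m(2m-1)
\end{array}
\end{equation}
Here $\mathrm{OG}(k,2k)$ is one family of maximal isotropic subspaces. A complete intersection of multidegree $(d_1,\dots,d_c)$ is cut out transversally by sections of $L^{d_1},\dots,L^{d_c}$, with $c\geq 1$. We first obtain the following values.
\medskip

\noindent{\bf Theorem A.} {\em Let $X$ be as in \eqref{table} and let $Y\subset X$ be a smooth complete intersection of multidegree $(d_1,\dots,d_c)$ and dimension at least $3$. If
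\begin{equation}\label{range}
\sum_{j=1}^c (md_j-1)\leq \dim M-1,
\end{equation}
then $\cHZ(Y,L)=m$.}
\medskip

For example, a smooth linear section of $\mathrm{Gr}(k,n)$ of codimension at most $k+1$ and dimension at least $3$ has capacity $k$. To our knowledge, no value with $m\geq 3$ was previously known in a case where $Y$ has no circle action.

Theorem A is derived from a statement valid in all Lie types. For a dominant weight $\lambda$ set
\[
m(\lambda):=\sum_{\gamma\in\BB}\langle\lambda,\gamma^\vee\rangle .
\]
We call two points of $X=G/P$ \emph{opposite} if they form a pair in the open $G$-orbit of $X\times X$.
\medskip

\noindent{\bf Theorem B.} {\em Let $L=L_\lambda$ be an ample line bundle on $X=G/P$.
\begin{enumerate}
\item[(i)] If $f:Y\to X$ is a finite morphism from a projective manifold and $f(Y)$ contains two opposite points, then $\cHZ(Y,f^*L)\geq m(\lambda)$.
\item[(ii)] Assume that $L$ generates $\operatorname{Pic}X$. Every smooth complete intersection $Y\subset X$ of dimension at least $3$ satisfies $\cHZ(Y,L)\geq m(\lambda)$. Equality holds if, on a general complete intersection of the same multidegree, two general points lie on a connected union of rational curves of degree $m(\lambda)$.
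\end{enumerate}}
\medskip

The next result identifies the manifolds of smallest capacity after projective space. A manifold $Y\subset\PP^N$ is \emph{conic connected} if two general points lie on a connected curve of degree $2$ in $Y$. We call it \emph{prime} if the hyperplane class generates $H^2(Y,\Z)$.
\medskip

\noindent{\bf Theorem C.} {\em Let $Y\subset\PP^N$ be a projective manifold of dimension at least $2$ that is not a linear subspace.
\begin{enumerate}
\item[(i)] One has $\cHZ(Y,\OO(1))\geq 2$, and the inequality is strict unless $Y$ is conic connected.
\item[(ii)] If $Y$ is prime and conic connected, then $\cHZ(Y,\OO(1))=2$.
\end{enumerate}}
\medskip

The weak inequality in (i) also follows from the ball packings of McDuff and Polterovich \cite{MP}; the new point in (i) is the strict one. Part (ii) gives the value for both series in Lu's example.

All our lower bounds come from one construction.
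\medskip

\noindent{\bf Theorem D.} {\em Let $L$ be an ample line bundle on a projective manifold $Y$, and let
\[
H^0(Y,L)\supseteq F^0\supseteq F^1\supseteq\dots\supseteq F^d\neq 0,\qquad d\geq 1,
\]
be subspaces with base ideals $\fa_k$ and base loci $Z_k$. Assume that $\fa_0=\OO_Y$ and that
\begin{equation}\label{diff}
\xi(\fa_k)\subseteq\fa_{k-1}\quad\text{for $1\leq k\leq d$ and all local holomorphic vector fields $\xi$.}
\end{equation}
\begin{enumerate}
\item[(i)] If $Z_1\neq\varnothing$, then $\cHZ(Y,L)\geq d$.
\item[(ii)] If $Z_1$ meets two different connected components of $Z_d$, then $\cHZ(Y,L)\geq 2d$.
\end{enumerate}}
\medskip

The filtration defines a $\C^\times$-equivariant degeneration of $Y$, as in \cite{RT}. Our Hamiltonian is the moment map of the total space, restricted to a fibre close to the central one. A fast periodic orbit would give a holomorphic disc in $Y$ that shrinks more quickly than \eqref{diff} permits. Condition \eqref{diff} is familiar from \cite{EKL,Vi}. The link between periodic points of a symplectic monodromy and arcs in a normal crossing model underlies \cite{Mc,FP}, and the last step of our argument is a variant of Yorke's bound on periods \cite{Yo}.

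We do not determine the capacity outside the ranges above. For a quartic threefold, for instance, our lower bound says only that it exceeds $2$.

\section{Background material}
In this section we fix the notation for the cascade and state the two external theorems on which the proofs depend. Projective manifolds are always connected, and $dd^c:=\frac{i}{2\pi}\partial\bar\partial$.

\subsection{Kostant's cascade and flag varieties}
Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$. Fix a Borel subgroup $B$ with Lie algebra $\fb=\mathfrak t\oplus\mathfrak n$, positive roots $\Delta_+$ and root vectors $e_\beta,f_\beta$ of weights $\pm\beta$. For $\gamma\in\Delta_+$ let $\Delta(\gamma)$ be the subsystem generated by the simple roots occurring in $\gamma$, and put $E(\gamma):=\{\mu\in\Delta(\gamma)\mid(\mu,\gamma)>0\}$. The cascade $\BB\subset\Delta_+$ has the following properties \cite{Ko}; see also \cite[Section 6.1]{CMY}.
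\begin{enumerate}
\item[(K1)] Its roots are pairwise strongly orthogonal, and the longest Weyl group element is $w_0=\prod_{\gamma\in\BB}s_\gamma$.
\item[(K2)] $\Delta_+$ is the disjoint union of the sets $E(\gamma)$, $\gamma\in\BB$.
\item[(K3)] If $\gamma\in\BB$ and $\mu\in E(\gamma)\setminus\{\gamma\}$, then $\langle\mu,\gamma^\vee\rangle=1$ and $\gamma-\mu\in E(\gamma)$. One calls $(\mu,\gamma-\mu)$ a \emph{Heisenberg pair}.
\end{enumerate}

An ample line bundle $L_\lambda$ on $X=G/P$, $P\supseteq B$, embeds $X$ in the projective space of the irreducible module $V(\lambda)$. The points $x_0:=[v_\lambda]$ and $y_0:=[v_{w_0\lambda}]$ are opposite. The Lie algebra $\g$ spans every tangent space of $X$ and acts on $H^0(X,L_\lambda)=V(\lambda)^*$ by first order differential operators. In particular it lowers orders of vanishing by at most one.

\subsection{Gromov--Witten invariants}
\begin{theorem}[Lu {\cite[Corollary 1.19]{Lu}}; see also \cite{Us}]\label{t:Lu}
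Let $(Y,\omega)$ be a closed symplectic manifold of real dimension at least $4$. If a genus zero Gromov--Witten invariant $\langle\pt,\pt,\beta_1,\dots,\beta_l\rangle_A$ with $l\geq1$ is nonzero, then $\cHZ(Y,\omega)\leq\omega(A)$.
\end{theorem}
We apply this only to monotone manifolds, and to invariants that count regular embedded spheres.

\subsection{Canonical principalization}
\begin{theorem}[Bierstone--Milman \cite{BM}, W{\l}odarczyk \cite{Wl}]\label{t:res}
Let $\mathcal I\neq 0$ be a coherent ideal on a compact connected complex manifold. There is a finite sequence of blow-ups, with smooth centres lying over the zero set of $\mathcal I$, after which $\mathcal I$ becomes the ideal of a divisor with simple normal crossing support. The sequence can be chosen to commute with all local biholomorphisms that preserve $\mathcal I$.
\end{theorem}
If a local vector field maps $\mathcal I$ into itself, then its flow preserves $\mathcal I$, and hence the successive centres. So the vector field lifts holomorphically to the last blow-up.

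\section{Hamiltonians without fast periodic orbits}
In this section we prove Theorem D. We construct the degeneration, equip it with a K\"ahler form of Poincar\'e type, and then examine the periodic orbits on fibres near the central one.

\subsection{The degeneration}
Let $\tau$ be the affine coordinate on $\PP^1$. Define
\[
\JJ:=\sum_{k=0}^d\tau^{d-k}\fa_k\subset\OO_{Y\times\C},
\]
and extend both $\JJ$ and $\tau\JJ$ by the unit ideal to $Y\times\PP^1$. Let $\XX\to Y\times\PP^1$ be the principalization of $\tau\JJ$ from Theorem \ref{t:res}, and let $\rho:\XX\to Y$ be the projection. The ideal $\JJ\OO_\XX$ is invertible, and the central fibre is a divisor $\XX_0=\sum_i\nu_iE_i$ with simple normal crossing support. Over $\tau\neq0$ nothing has changed.

The action of $\C^\times$ on $\tau$ lifts to $\XX$. Denote its generator by $V$, so that $V\tau=\tau$ and $d\rho(V)=0$. By \eqref{diff}, for every local vector field $\xi$ on $Y$ the field $\tau\xi$ preserves $\tau\JJ$. Therefore it also lifts to $\XX$.

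Let $p\in\XX_0$ and let $\Gamma\subseteq S^1$ be its stabilizer. An \emph{adapted chart} is a small $\Gamma$-invariant polydisc centred at $p$, with coordinates $z_i,w_j$ that are eigenfunctions of $\Gamma$, such that the components of $\XX_0$ meeting the chart are the $E_i=\{z_i=0\}$ and
\[
\tau=\prod_i z_i^{\nu_i}.
\]
Such charts exist. One averages over $\Gamma$ to get eigenfunctions, and then absorbs a root of the invariant unit $\tau/\prod z_i^{\nu_i}$ into one of the $z_i$.

We call $(z_i\partial_{z_i},\partial_{w_j})$ the \emph{logarithmic frame}, and write $\|\cdot\|$ for the Euclidean norm of the components in this frame. The fields $V$ and $\tau\xi$ multiply $\tau$ by constants, so they are tangent to each $E_i$ and have holomorphic logarithmic components. Taking for $\xi$ the coordinate fields of $Y$ near $\rho(p)$, we obtain
\begin{equation}\label{lip}
\|\Xi\|\leq C\,\frac{|d\rho(\Xi)|}{|\tau|}
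\end{equation}
for all tangent vectors $\Xi$ with $d\tau(\Xi)=0$ at points of the chart where $\tau\neq0$. This inequality is the only consequence of \eqref{diff} that we use.

\subsection{A K\"ahler form on the total space}
Fix a Hermitian metric on $L$ whose curvature $\omega$ is K\"ahler. Choose a basis $(s_a)$ of $F^0$ compatible with the filtration, and let $k_a$ be the largest $k$ with $s_a\in F^k$. We define three kinds of $S^1$-invariant functions on $Y\times\{0<|\tau|\leq1\}$.

First let
\[
\varphi:=\log\sum_a|\tau|^{2(d-k_a)}|s_a|^2 .
\]
The sections $\tau^{d-k_a}s_a$ generate $\JJ\otimes L$. Hence $\omega+dd^c\varphi$ is the pull-back of a Fubini--Study form under a morphism defined on $\XX$, and it extends smoothly and semipositively across $\XX_0$. The function $V\varphi$ is a weighted mean of the numbers $d-k_a$, so that
\begin{equation}\label{Vphi}
V\varphi=d\ \text{ on } Z_1,\qquad V\varphi\to0\ \text{ as $\tau\to0$, locally uniformly on } Y\setminus Z_d.
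\end{equation}

Next, $\XX$ arises by blowing up smooth centres over $\tau=0$. So there is an invariant function $\psi$ such that $\omega+dd^c\psi$ extends to a K\"ahler form on $\{|\tau|\leq1\}\subset\XX$. In an adapted chart $\psi$ is a linear combination of the $\log|z_i|^2$ plus a smooth function.

Finally let $r_i:=-\log|e_i|^2$, where $e_i$ is the canonical section of $\OO(E_i)$ and the norm is invariant and scaled so that $r_i\geq1$.

Given $0<\varepsilon<1$, set
\[
\Phi:=(1-\varepsilon)\varphi+\varepsilon\psi-\delta\sum_i\log r_i,\qquad \Omega:=\omega+dd^c\Phi .
\]
We have
\[
-dd^c\log r_i=\frac{i}{2\pi}\,\frac{\partial r_i\wedge\bar\partial r_i}{r_i^2}-\frac{dd^cr_i}{r_i},
\]
and $dd^cr_i$ extends smoothly to $\XX$. Choose $0<\delta\leq\varepsilon$ so small that $\Omega$ still dominates a K\"ahler form of $\XX$ over $|\tau|\leq 1$ when the terms $\partial r_i\wedge\bar\partial r_i/r_i^2$ are removed. This is the construction of Carlson and Griffiths \cite{CG}.

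The rotation $\tau\mapsto e^{2\pi it}\tau$ is Hamiltonian for $\Omega$, with Hamiltonian $h:=V\Phi$. The functions $V\varphi$, $V\psi$ and $Vr_i$ are bounded, so
\begin{equation}\label{h}
|h-V\varphi|\leq C\varepsilon
\end{equation}
with $C$ independent of $\varepsilon$ and $\delta$.

For $0<\tau<1$ let $\omega_\tau$ and $H_\tau$ be the restrictions of $\Omega$ and $h$ to $Y\times\{\tau\}$. The form $\omega_\tau$ is K\"ahler and lies in $c_1(L)$. Let $W$ be the $(1,0)$-vector field that is $\Omega$-orthogonal to the fibres and satisfies $W\tau=\tau$. It is $S^1$-invariant. The Hamiltonian field of $H_\tau$ is the vertical part of the rotation field. Up to the direction of time, its flow is thus given in any holomorphic coordinate $q$ by
\begin{equation}\label{flow}
\dot q=2\pi i\,(V-W)q .
\end{equation}

\subsection{The horizontal vector field}
\begin{lemma}\label{l:W}
In an adapted chart, uniformly as $\tau\to0$,
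\[
W=\sum_i\frac{\nu_ir_i^2}{\sum_k\nu_k^2r_k^2}\;z_i\partial_{z_i}+o(1)
\]
in the logarithmic frame. Moreover, the derivatives of the logarithmic components of $W$ along this frame and its conjugate tend uniformly to $0$.
\end{lemma}
\begin{proof}
Call a function \emph{tame} if it is bounded together with its first derivatives along the logarithmic frame and its conjugate. Smooth functions on the closed chart are tame, and so are $1/r_i$, $r_iz_i$ and $r_i^2z_i$. Put $R:=\max_i r_i$. It tends to infinity uniformly as $\tau\to0$.

Write $r_i=-\log|z_i|^2-b_i$ with $b_i$ smooth, and put $\theta_i:=-\partial r_i=dz_i/z_i+\partial b_i$. Up to a constant factor, the Hermitian form of $\Omega$ is
\[
g=g_1+\delta\sum_i r_i^{-2}|\theta_i|^2 ,
\]
where $g_1$ is uniformly positive and has tame coefficients in the ordinary frame $(\partial_{z_i},\partial_{w_j})$.

Let $(\xi_i,\xi'_j)$ be the frame dual to $(\theta_i,dw_j)$. The matrix $\theta_i(z_k\partial_{z_k})$ differs from the identity by a matrix whose $k$-th row is $z_k$ times a smooth row. The same is then true of its inverse. Thus all $\xi_i,\xi'_j$ have smooth logarithmic components, and
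\[
\xi_i=z_i\partial_{z_i}+z_i\cdot(\text{a field with smooth logarithmic components}).
\]
In particular the field $U:=\sum_i\nu_ir_i^2\xi_i$ has tame ordinary components, and it differs from $\sum_i\nu_ir_i^2z_i\partial_{z_i}$ by a field with tame logarithmic components. Since $d\tau/\tau=\sum\nu_i(\theta_i-\partial b_i)$, we get
\[
g(\,\cdot\,,U)=\delta\,\frac{d\tau}{\tau}+\eta,\qquad \eta:=g_1(\,\cdot\,,U)+\delta\sum_i\nu_i\partial b_i ,
\]
and $\eta$ has tame coefficients in $dz_i,dw_j$.

The fields $r_i\xi_i$ and $\xi'_j$ have tame ordinary components, so their Gram matrix for $g$ is tame. It is uniformly positive, because $g\geq\delta\sum r_i^{-2}|\theta_i|^2+c\sum|dw_j|^2$ for some $c>0$. Hence the $g$-dual $\eta^\sharp$ of $\eta$ is a combination of these fields with tame coefficients. Its logarithmic components and their first derivatives are therefore $O(R)$.

The field $U-\eta^\sharp$ is orthogonal to the fibres, so $W$ is obtained by dividing it by
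\[
\frac{d\tau}{\tau}(U-\eta^\sharp)=\sum_k\nu_k^2r_k^2+O(R).
\]
This sum is at least $R^2$, while the error term and all first derivatives of the numerator and the denominator are $O(R)$. Both assertions follow, with errors $O(1/R)$.
\end{proof}

\subsection{Periodic orbits}
By Lemma \ref{l:W}, the flow \eqref{flow} is modelled near $\XX_0$ on the holomorphic fields $V-\sum u_iz_i\partial_{z_i}$, where $u_i\geq0$ and $\sum\nu_iu_i=1$. We first treat these models.

\begin{lemma}\label{l:model}
Fix an adapted chart at $p$ and numbers $u_i\geq0$ with $\sum\nu_iu_i=1$. Let $0<T<1$. Assume that $\zeta:=e^{2\pi iT}$ lies in $\Gamma$ and multiplies $z_i$ by $e^{2\pi iu_iT}$ for each $i$. Then the logarithmic components of
\[
\Xi:=V-\sum_i u_iz_i\partial_{z_i}
\]
vanish at every point $(0,w^0)$ of the chart that is fixed by $\zeta$.
\end{lemma}
\begin{proof}
Choose small $z_i^0\neq0$ and consider the curve
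\[
\gamma(s):=\big((z_i^0e^{u_is})_i,\,w^0\big),\qquad \operatorname{Re}s\leq0 .
\]
It satisfies $\gamma(s+2\pi iT)=\zeta\cdot\gamma(s)$, and $|\tau(\gamma(s))|$ is a positive multiple of $e^{\operatorname{Re}s}$. Since $\rho$ is invariant, $\rho\circ\gamma$ is a holomorphic function of $e^{s/T}$. It takes values in a bounded chart of $Y$, so it extends over $e^{s/T}=0$. Consequently
\[
|d\rho(\Xi)|=|(\rho\circ\gamma)'(s)|=O(e^{\operatorname{Re}s/T})
\]
along $\gamma$. As $d\tau(\Xi)=0$, inequality \eqref{lip} gives $\|\Xi\|=O(e^{(1/T-1)\operatorname{Re}s})$, which tends to $0$ as $\operatorname{Re}s\to-\infty$. So the components of $\Xi$ vanish at the limit point of $\gamma$. Now let $z^0\to0$.
\end{proof}

\begin{proposition}\label{p:slow}
Let $T_0<1$. For all sufficiently small $\tau>0$, the flow of $H_\tau$ has no nonconstant periodic orbit of period at most $T_0$.
\end{proposition}
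\begin{proof}
Suppose that there are $\tau_n\to0$ and nonconstant orbits $x_n(t)$ in the fibres over $\tau_n$, with periods $T_n\leq T_0$. We may assume that $T_n\to T\in[0,1)$ and $x_n(0)\to p\in\XX_0$. Fix an adapted chart at $p$.

Put $y_n(t):=e^{-2\pi it}\cdot x_n(t)$. By \eqref{flow} this is an integral curve of $-2\pi iW$, along which $|\tau|=\tau_n$. By Lemma \ref{l:W}, for $0\leq t\leq1$ each $\log z_i$ changes along it by a bounded amount and each $w_j$ by $o(1)$. Hence $y_n(t)\to p$ uniformly. By the same lemma, after passing to a subsequence, the component of $W$ along $z_i\partial_{z_i}$ converges uniformly on $y_n$ to a constant $u_i\geq0$, and $\sum\nu_iu_i=1$.

Periodicity reads $y_n(T_n)=e^{-2\pi iT_n}\cdot y_n(0)$. In the limit, $\zeta:=e^{2\pi iT}$ fixes $p$. We also have
\[
z_i(y_n(T_n))/z_i(y_n(0))\longrightarrow e^{-2\pi iu_iT}.
\]
Since $E_i$ is invariant, the function $(\sigma,q)\mapsto z_i(\sigma\cdot q)/z_i(q)$ is holomorphic near $(\zeta^{-1},p)$. It follows that $\zeta$ multiplies $z_i$ by $e^{2\pi iu_iT}$.

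Whenever $x_n$ stays in the chart, denote by $v_n(t)$ the vector of logarithmic components of $V-W$ at $x_n(t)$. Then $2\pi i\,v_n$ is the velocity of $x_n$ in the coordinates $(\log z_i,w_j)$. It never vanishes, it has period $T_n$, and
\begin{equation}\label{wind}
\int_0^{T_n}v_n\,dt\quad\text{has integer entries.}
\end{equation}

\emph{Case $T=0$.} Here $x_n(t)=e^{2\pi it}\cdot y_n(t)\to p$ uniformly on $[0,T_n]$. The $v_n$ are bounded, so the integral \eqref{wind} vanishes for large $n$. By Lemma \ref{l:W} we have $|\dot v_n|\leq C|v_n|$. Since $v_n$ has mean zero, $\max|v_n|\leq CT_n\max|v_n|$, a contradiction.

\emph{Case $T>0$.} Lemma \ref{l:model} with $w^0=0$ shows that $V$ vanishes at $p$. So $\Gamma=S^1$, and
\[
V=\sum_ik_iz_i\partial_{z_i}+\sum_jl_jw_j\partial_{w_j}
\]
for some integers $k_i,l_j$. The same lemma gives $k_i=u_i$. Applied to a point of the $w_j$-axis, it also gives
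\begin{equation}\label{nores}
l_jT\in\Z\quad\Longrightarrow\quad l_j=0 .
\end{equation}
The chart is now $S^1$-invariant, so $x_n(t)\to p$ and $v_n\to0$ uniformly. Again the integral \eqref{wind} vanishes for large $n$. Let $D$ be the diagonal matrix with entries $0$ at the $z_i$ and $l_j$ at the $w_j$. By Lemma \ref{l:W},
\[
\dot v_n=2\pi iDv_n+o(1)|v_n| .
\]
So a subsequence of $v_n/\max|v_n|$ converges to a nonzero function $v(t)=e^{2\pi iDt}v(0)$ with period $T$ and mean zero. Its components with diagonal entry $0$ are constant, hence zero. Its other components vanish by \eqref{nores}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem D}
In case (i), let $K$ be a point of $Y\setminus Z_d$. In case (ii), cover $Z_d$ by two disjoint open sets $U_1,U_2$, each meeting $Z_1$, and let $K:=Y\setminus(U_1\cup U_2)$.

By \eqref{Vphi} and \eqref{h}, for small $\tau$ we have $H_\tau\geq d-C\varepsilon$ on $Z_1$ and $H_\tau<2C\varepsilon$ on $K$. By Proposition \ref{p:slow} we may also assume that all nonconstant periodic orbits of $H_\tau$ have period greater than $1-\varepsilon$.

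For small $\varepsilon$, choose a smooth function $\chi$ with $0\leq\chi'\leq1-\varepsilon$ that is zero on $(-\infty,2C\varepsilon]$ and constant on $[d-2C\varepsilon,\infty)$, with
\[
\max\chi\geq(1-\varepsilon)(d-5C\varepsilon).
\]
On each level set of $H_\tau$, the flow of $\chi\circ H_\tau$ is that of $H_\tau$ with its speed multiplied by $\chi'$. Hence $\chi\circ H_\tau$ is admissible for $\omega_\tau$. It vanishes near $K$ and equals $\max\chi$ near $Z_1$. In case (ii) we change its sign on $U_2$, which gives an admissible function of oscillation $2\max\chi$. Letting $\varepsilon\to0$ proves both parts. \qed

\section{The cascade and subvarieties of flag varieties}
In this section we compute the order of vanishing of an extremal section by restricting it to the product of projective lines attached to the cascade. Theorem B(i) follows at once.

\subsection{An open orbit}
The next lemma is due to Joseph \cite{Jo} and Kostant \cite{Ko}. We include the short proof by Heisenberg pairs.

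\begin{lemma}\label{l:open}
The $B$-orbit of $f_\BB:=\sum_{\gamma\in\BB}f_\gamma$ in $\g/\fb$ is open.
\end{lemma}
\begin{proof}
The Killing form identifies $(\g/\fb)^*$ with $\mathfrak n$. Let $\eta=\sum_\mu c_\mu e_\mu\in\mathfrak n$ annihilate the tangent space to the orbit. This means that $([\eta,\xi],f_\BB)=0$ for all $\xi\in\fb$, and we must show that $\eta=0$.

Taking $\xi\in\mathfrak t$ gives $c_\gamma=0$ for $\gamma\in\BB$, because the cascade is linearly independent. Any other positive root $\mu$ belongs to a Heisenberg pair $(\mu,\nu)$ in some $E(\gamma)$. Suppose that $\mu'+\nu=\gamma'$ with $\mu'\in\Delta_+$ and $\gamma'\in\BB$. Then $\mu',\nu\in\Delta(\gamma')$. Their pairings with $\gamma'^\vee$ add up to $2$, and each is at most $1$ by (K3). So $\nu\in E(\gamma')$, and $\gamma'=\gamma$ by (K2). Thus the equation for $\xi=e_\nu$ has a single term, and it gives $c_\mu=0$.
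\end{proof}

\subsection{The order of the extremal section}
Let $s_\lambda\in V(\lambda)^*$ be the coordinate of the lowest weight vector. It is a $B$-eigenvector and does not vanish at $y_0$. The following formula is equivalent to the computation of the PBW degree of $V(\lambda)$ in \cite{BBDF}.

\begin{proposition}\label{p:order}
The section $s_\lambda$ vanishes at $x_0$ to order exactly $m(\lambda)$.
\end{proposition}
\begin{proof}
Pulling back under the submersion $G/B\to X$ does not change the order. On $G/B$ the initial form of $s_\lambda$ at the base point is a nonzero $B$-semi-invariant polynomial on $\g/\fb$. By Lemma \ref{l:open} it does not vanish at $f_\BB$. So the order can be read off on any curve with tangent vector $f_\BB$.

By (K1) the subgroups $SL_2$ attached to the roots in $\BB$ commute. Their orbit through the base point is a product of projective lines, with affine chart $(t_\gamma)\mapsto\prod_\gamma\exp(t_\gamma f_\gamma)B$. Also by (K1),
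\[
w_0\lambda=\lambda-\sum_{\gamma\in\BB}\langle\lambda,\gamma^\vee\rangle\gamma .
\]
Comparing weights, we see that $s_\lambda$ is a multiple of $\prod_\gamma t_\gamma^{\langle\lambda,\gamma^\vee\rangle}$ on this chart. The diagonal curve $t_\gamma=t$ has tangent vector $f_\BB$. Hence the multiple is nonzero and the order is $m(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem B(i)]
We may assume that $x_0,y_0\in f(Y)$. For $0\leq k\leq m(\lambda)$ consider the sections of $L$ that vanish to order at least $k$ at $x_0$. The action of $\g$ maps each of these spaces into the previous one, and $\g$ generates the tangent sheaf. So their base ideals satisfy \eqref{diff} on $X$. By the chain rule, the pulled back spaces $F^k\subseteq H^0(Y,f^*L)$ satisfy \eqref{diff} on $Y$.

The locus $Z_1$ contains $f^{-1}(x_0)$. By Proposition \ref{p:order} the space $F^{m(\lambda)}$ contains $f^*s_\lambda$, which is nonzero on $f^{-1}(y_0)$. Apply Theorem D(i).
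\end{proof}

\section{Complete intersections in flag varieties}
In this section we obtain the matching upper bounds and complete the proofs of Theorems A and B. For points $x,y$ of an embedded manifold $Y$, denote by $\mathcal M_m(Y;x,y)$ the space of genus zero stable maps $f:(C,p_1,p_2)\to Y$ of degree $m$ with $f(p_1)=x$ and $f(p_2)=y$.

\subsection{A nonvanishing criterion}
\begin{lemma}\label{l:GW}
Let $Y\subset\PP^N$ be a prime manifold of dimension $n\geq2$, with hyperplane class $\mathsf h$ and $c_1(Y)=\iota\mathsf h$. Assume that $\mathcal M:=\mathcal M_m(Y;x,y)$ is nonempty, and that each of its members is an embedding with
\begin{equation}\label{reg}
H^1\big(C,f^*T_Y(-p_1-p_2)\big)=0 .
\end{equation}
Then $\iota m\geq n+1$ and $\cHZ(Y,\OO(1))\leq m$.
\end{lemma}
\begin{proof}
By \eqref{reg}, $\mathcal M$ is a smooth projective variety of the expected dimension $e=\iota m-n-1$, and the reducible curves form a subset of smaller dimension. In particular $e\geq0$, so $Y$ is monotone.

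The map from $\mathcal M$ to the Chow variety of $\PP^N$ is injective. Therefore the curves meeting a given linear subspace of codimension $2$ form a divisor moving in an ample, base point free linear system. For $e$ general such subspaces, the curves in $\mathcal M$ that meet all of them form a nonempty finite reduced set of smooth regular curves. Hence
\[
\langle\pt,\pt,\underbrace{\mathsf h^2,\dots,\mathsf h^2}_{e},\mathsf h\rangle_m>0,
\]
and Theorem \ref{t:Lu} applies.
\end{proof}

\subsection{Curves of minimal degree}
From now on $L=L_\lambda$ generates $\operatorname{Pic}X$, and $m:=m(\lambda)$.

\begin{lemma}\label{l:chain}
Let $f:(C,p_1,p_2)\to X$ be a genus zero stable map of degree at most $m$ with $f(p_1)=x_0$ and $f(p_2)=y_0$. Then $C$ is a chain from $p_1$ to $p_2$, the map $f$ is an embedding of degree $m$, and
\[
H^0(X,L^d)\longrightarrow H^0(C,f^*L^d)
\]
is surjective for all $d\geq1$.
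\end{lemma}
\begin{proof}
Let $C_1,\dots,C_r$ be the chain of components leading from $q_0:=p_1$ to $q_r:=p_2$, with nodes $q_i=C_i\cap C_{i+1}$. Let $a_i$ be the degree of $f$ on $C_i$, and let $o_i$ be the order of $s_\lambda$ on $X$ at $f(q_i)$. Thus $o_0=m$ and $o_r=0$.

Applying $o_i$ suitable elements of $\g$ to $s_\lambda$, we get a section $\sigma_i$ that is nonzero at $f(q_i)$. It has order at least $o_j-o_i$ at each $f(q_j)$. Restricting it to $C_i$ shows that $a_i\geq o_{i-1}-o_i$. The right-hand sides add up to $m$, so all these inequalities are equalities and $f$ has degree $m$. Any other component of $C$ is contracted. By stability there are no such components, and all $a_i$ are positive.

The section $\sigma_i$ has order exactly $a_i$ at $q_{i-1}$, both on $X$ and on $C_i$. So its initial form is nonzero on the tangent vector of $C_i$. Let $\xi_i\in\g$ take this value at $f(q_{i-1})$. For $0\leq b<a_i$, the section $\xi_i^b\sigma_i$ has order exactly $a_i-b$ on $C_i$ at $q_{i-1}$. It vanishes identically on $C_j$ for $j<i$, since its order at $f(q_{j-1})$ is at least $a_j+\dots+a_i-b>a_j$.

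These $m$ sections, together with one that is nonzero at $x_0$, are linearly independent on $C$. As $h^0(C,f^*L)=m+1$, this proves surjectivity for $d=1$ and shows that $f$ is an embedding. The case $d>1$ follows because a chain of rational curves embedded by a complete linear system is projectively normal.
\end{proof}

Put $\mathcal F:=\mathcal M_m(X;x_0,y_0)$. The bundle $T_X$ is globally generated, and $\g$ surjects onto $T_{x_0}X\oplus T_{y_0}X$. Hence $H^1(C,f^*T_X(-p_1-p_2))=0$ for all members of $\mathcal F$. So $\mathcal F$ is smooth, and so are its strata, on which the sequence $(a_1,\dots,a_r)$ is fixed.

Let $S_0$ be the space of tuples $s=(s_1,\dots,s_c)$, with $s_j\in H^0(X,L^{d_j})$, that vanish at $x_0$ and $y_0$. By Lemma \ref{l:chain} the spaces
\[
\EE_f:=\bigoplus_jH^0\big(C,f^*L^{d_j}(-p_1-p_2)\big)
\]
form a vector bundle $\EE$ on $\mathcal F$, which is generated by $S_0$. The zero locus in $\mathcal F$ of $s\in S_0$ consists of the curves contained in $Y_s:=\{s=0\}$.

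\begin{proof}[Proof of Theorem B(ii)]
Smooth complete intersections of a given multidegree form a connected family. By Moser's theorem they are symplectomorphic, so it is enough to treat one of them. They are prime by the Lefschetz theorem.

The triples $(s,x,y)$, where $s$ is any tuple of sections and $x\neq y$ are points of $Y_s$, form a vector bundle over the complement of the diagonal in $X\times X$. This irreducible variety dominates the space of all tuples. So at a general point of it, $Y_s$ is a smooth complete intersection and $x,y$ are opposite. Using the action of $G$, we conclude that $Y:=Y_s$ is a smooth complete intersection for general $s\in S_0$. Part (i) gives $\cHZ(Y,L)\geq m$.

By the same argument, the hypothesis on curves says that a general $s\in S_0$ has a zero in $\mathcal F$. By Bertini's theorem, a general $s$ is transverse to the zero section of $\EE$ on every stratum. This means that at each zero $f$ the map
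\[
ds:H^0\big(C,f^*T_X(-p_1-p_2)\big)\longrightarrow\EE_f
\]
is surjective. The exact sequence $0\to T_Y\to T_X|_Y\to\bigoplus_jL^{d_j}|_Y\to0$ now gives \eqref{reg}. Lemma \ref{l:GW} yields $\cHZ(Y,L)\leq m$.
\end{proof}

\subsection{Proof of Theorem A}
In the usual coordinates, the cascade roots that pair nontrivially with $\lambda$ are
\[
\epsilon_i-\epsilon_{n+1-i}\ (i\leq k),\qquad 2\epsilon_i\ (i\leq k),\qquad \epsilon_{2i-1}+\epsilon_{2i}\ (i\leq k/2)
\]
in the three cases of \eqref{table}. Each pairing equals $1$, so $m(\lambda)$ is the number $m$ in the table. By the proof of Theorem B(ii), it remains to show that a general $s\in S_0$ has a zero in $\mathcal F$. For this it suffices to find one $s\in S_0$ with a zero at which it is transverse to the zero section, since such a zero persists under perturbation.

View $M$ as a linear subspace of the standard affine chart of $X$ centred at $x_0$, by taking graphs of matrices. The sections of $L$ restrict on $M$ to the linear combinations of the minors of sizes $a=0,\dots,m$. In the spinor case a ``minor of size $a$'' means a principal Pfaffian of order $2a$.

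For invertible $A\in M$, the curve $t\mapsto tA$ has degree $m$. It ends at a point that is independent of $A$ and opposite to $x_0$, and we may take this point to be $y_0$. We get a family of members of $\mathcal F$. On it, the section of $\EE$ defined by $s$ has as its components the homogeneous parts
\[
s_{j,i}(A),\qquad 1\leq j\leq c,\quad 1\leq i\leq md_j-1,
\]
of the polynomials $s_j|_M$.

Let $A_0$ be the identity matrix or, in the spinor case, the standard block diagonal symplectic matrix. Let $A_0^\perp\subset M^*$ be its annihilator. We claim that for $1\leq a\leq m-1$, every element of $A_0^\perp$ is the differential at $A_0$ of a combination of minors of size $a$ that vanishes at $A_0$.

Indeed, take two principal minors whose index sets differ by exchanging $p$ and $q$. Their difference vanishes at $A_0$ and has differential $dA_{pp}-dA_{qq}$. The minor with rows $I\cup\{p\}$ and columns $I\cup\{q\}$, where $p\neq q$ are not in $I$, vanishes at $A_0$ and has differential $\pm dA_{pq}$. These forms span $A_0^\perp$. In the spinor case one uses in the same way Pfaffians on $a$ diagonal blocks, and Pfaffians on $a-1$ blocks together with two indices from two further blocks. This proves the claim.

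Multiply such a combination by $d_j-1$ minors of sizes between $0$ and $m$ that equal $1$ at $A_0$. The product is a section of $L^{d_j}$ vanishing at $x_0$ and $y_0$, and its degree on $M$ can be any $i$ with $1\leq i\leq md_j-1$. So we can arrange that $s_{j,i}(A_0)=0$ for all $i,j$, while the differentials $ds_{j,i}(A_0)\in A_0^\perp$ are prescribed arbitrarily. By \eqref{range} they can be chosen linearly independent. This gives the required transverse zero. \qed

\begin{example}
Smooth linear sections of $\mathrm{LG}(3,6)$ of dimensions $4$ and $5$ are Mukai manifolds of genus $9$. They have capacity $3$. So does a smooth quadric section, for which \eqref{range} is an equality.
\end{example}

In each of the three cases, the right-hand side of \eqref{range} minus the left-hand side is the expected dimension of $\mathcal M_m(Y;x,y)$. So \eqref{range} describes exactly when two general points of a general $Y$ are joined by a rational curve of degree $m$.

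\section{Projective manifolds of capacity two}
In this section we prove Theorem C and apply it to Fano manifolds of large index. Throughout, $Y\subset\PP^N$ is as in that theorem, $L:=\OO_Y(1)$, and $x,y$ are general points of $Y$. Since $Y$ is not linear, the line $\ell$ through $x$ and $y$ is tangent to $Y$ at neither point. In particular $Y\cap\ell$ is finite.

\subsection{The lower bound}
\begin{proof}[Proof of Theorem C(i)]
Let $\widetilde Y\to Y$ be the blow-up of $x$ and $y$, with exceptional divisors $E_x,E_y$, and put $D:=L-E_x-E_y$. The hyperplanes containing $\ell$ cut out a subsystem of $|D|$ with finite base locus. By the Zariski--Fujita theorem \cite[Remark 2.1.32]{La}, $D$ is semiample. So there is a morphism $g:\widetilde Y\to Y'$ with connected fibres such that a multiple of $D$ is the pull-back of an ample bundle.

Let $d$ be large and divisible, let $\fm:=\fm_x\fm_y$, and put
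\[
F^k:=H^0(Y,L^d\otimes\fm^k),\qquad 0\leq k\leq d+1 .
\]
For $k\leq d$ we have $\fa_k=\fm^k$. Near $x$ and $y$ this is seen from products of linear forms, $k$ of which vanish on $\ell$. Elsewhere it holds because $|dD|$ is base point free. Moreover $\fa_{d+1}\subseteq\fm^{d+1}$. So \eqref{diff} holds for $k\leq d+1$. Applying Theorem D(ii) to $F^0\supseteq\dots\supseteq F^d$ gives $\cHZ(Y,L^d)\geq2d$.

Now assume that $Y$ is not conic connected. We claim that $g(E_x)\cap g(E_y)=\varnothing$. Otherwise $E_x$ and $E_y$ are joined by a chain of irreducible curves on which $D$ has degree zero. None of them lies in $E_x\cup E_y$, so the image $C\subset Y$ of each is a curve with
\[
\deg C=\operatorname{mult}_xC+\operatorname{mult}_yC .
\]
Every hyperplane through $\ell$ and a point of $C\setminus\ell$ must then contain $C$. Thus $C$ lies in a plane containing $\ell$.

If $C$ passes through only one of $x,y$, it is a line. If it passes through both, it is smooth at both, since otherwise the plane would be tangent to $Y$ at $x$ or at $y$. In that case $C$ is a conic. Hence the chain contains either a conic through $x$ and $y$, or a line through $x$ meeting a line through $y$. This contradiction proves the claim.

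For large $d$, the sections of $dD$ pulled back from $Y'$ and vanishing on $g(E_x\cup E_y)$ have base locus $g^{-1}g(E_x)\cup g^{-1}g(E_y)$. They belong to $F^{d+1}$. By the claim, the images in $Y$ of these two sets are disjoint. So $F^{d+1}\neq0$, and $x$ and $y$ lie in different components of $Z_{d+1}$. Theorem D(ii) gives $\cHZ(Y,L^d)\geq2(d+1)$, that is, $\cHZ(Y,L)\geq2+2/d$.
\end{proof}

\subsection{The upper bound}
\begin{proof}[Proof of Theorem C(ii)]
The space $\mathcal M_2(Y;x,y)$ is nonempty. Since $\ell\not\subset Y$, its members are embedded smooth conics, or pairs of lines with one passing through each point. So every component passes through a general point of $Y$, and is therefore free \cite[II.3.11]{Kol}. Thus $H^1(C,f^*T_Y)=0$, and the spaces of two-pointed maps of both types are smooth at these curves.

Apply generic smoothness to their evaluation maps to $Y\times Y$. It shows that $H^0(C,f^*T_Y)\to T_xY\oplus T_yY$ is surjective, which gives \eqref{reg}. Lemma \ref{l:GW} and part (i) complete the proof.
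\end{proof}

\begin{corollary}
Let $Y\subset\PP^N$ be a nonlinear prime manifold of dimension $n\geq3$ with $c_1(Y)=\iota\mathsf h$.
\begin{enumerate}
\item[(i)] If $\iota>2n/3$, then $\cHZ(Y,\OO(1))=2$.
\item[(ii)] If $\iota<(n+1)/2$, then $\cHZ(Y,\OO(1))>2$.
\item[(iii)] A complete intersection of multidegree $(d_1,\dots,d_c)$ has capacity $2$ if and only if $n\geq2\sum_j(d_j-1)-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $Y$ is conic connected by a theorem of Hwang and Kebekus \cite{HK}. Conversely, the last proof and Lemma \ref{l:GW} show that a conic connected $Y$ has $2\iota\geq n+1$. With Theorem C(i) this gives (ii).

The inequality in (iii) is equivalent to $2\iota\geq n+1$, so it is necessary by (ii). When it is an equality, Beauville \cite{Be} showed that a positive number of conics passes through two general points. Suppose that it is strict. The points $z\in\PP^N$ joined to both $x$ and $y$ by lines in $Y$ are defined by $\sum_j(2d_j-1)\leq N$ equations, so such a point exists. In both cases $Y$ is conic connected, and Theorem C(ii) applies.
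\end{proof}

\end{document}
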